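\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\p{\partial}
\def\ep{\varepsilon}

\title{A short proof of stabilization and spreading in a parabolic-elliptic chemotaxis system with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Keller-Segel system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v-v+u,& x\in\R^N,\ t>0,
\end{cases}
$$
with $\chi,b>0$ and $a\ge0$. Salako and Shen proved that solutions with strictly positive initial data converge to $(\frac ab,\frac ab)$ if $b>2\chi$, and that, for compactly supported initial data, this state spreads at a positive and finite speed if $\chi<2b/(3+\sqrt{1+aN})$. We give a short proof of both statements, assuming only $b>2\chi$. The drift is removed by passing to powers of $u$, and convergence is read off at the maximum point of a single function. No spreading theorem for heterogeneous equations, no estimate for the fundamental solution of an operator with drift, and no limiting entire solution is needed. A further short computation shows that, for $a>0$ and $b>\chi$, the spreading speed equals $2\sqrt a$ in every dimension.
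\end{abstract}

\section{Introduction and Main Results}

Keller and Segel \cite{KS} proposed a class of models for a population which moves up the gradient of a chemical that it secretes. With logistic growth and a rapidly diffusing chemical, the population density $u$ and the chemical concentration $v$ obey
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v-v+u,& x\in\R^N,\ t>0,
\end{cases}
\end{equation}
where $\chi,b>0$ and $a\ge0$. On bounded domains, Tello and Winkler \cite{TW} showed that positive solutions converge to $(\frac ab,\frac ab)$ when $b>2\chi$. For $\chi=0$ the first equation is the Fisher-KPP equation, whose compactly supported data spread at speed $2\sqrt a$ (see \cite{AW}). The large time behavior of \eqref{main} on $\R^N$ was described by Salako and Shen \cite{SS1}. Our purpose is to give a simpler proof of their result.

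Let $X=C^b_{\rm unif}(\R^N)$ be the space of bounded, uniformly continuous functions with the supremum norm. A {\it solution} on $[0,T)$ with initial function $u_0$ is a classical solution of \eqref{main} for $0<t<T$ such that $u\in C([0,T),X)$, $u(\cdot,0)=u_0$, and $v(\cdot,t)$ is bounded for each $t$. The first theorem, which is \cite[Theorem 1.5]{SS1}, provides the solutions to be studied.

\begin{tm}\label{T1}
Let $b\ge\chi$ and $0\le u_0\in X$. Then \eqref{main} has exactly one solution $(u,v)$ on $[0,\infty)$ with initial function $u_0$. It is nonnegative, and it is bounded if $b>\chi$.
\end{tm}

The next two theorems, on the asymptotic behavior of this solution, are the main results.

\begin{tm}\label{T2}
Let $b>2\chi$, $u_0\in X$ and $\inf u_0>0$. Then
$$
\lim_{t\to\infty}\Big[\|u(\cdot,t)-\tfrac ab\|_\infty+\|v(\cdot,t)-\tfrac ab\|_\infty\Big]=0.
$$
\end{tm}

\begin{tm}\label{T3}
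Let $b>2\chi$, $0\le u_0\in X$ and $u_0\not\equiv0$.
\begin{itemize}
\item[(1)] There is $c^*_{\rm low}>0$, which can be taken equal to $2\sqrt a$ if $a>0$, such that
\begin{equation}\label{inside}
\lim_{t\to\infty}\sup_{|x|\le ct}\Big[|u(x,t)-\tfrac ab|+|v(x,t)-\tfrac ab|\Big]=0\qquad\forall\ 0\le c<c^*_{\rm low}.
\end{equation}
\item[(2)] If $u_0$ has compact support, there is a finite $c^*_{\rm up}\ge c^*_{\rm low}$ such that
\begin{equation}\label{outside}
\lim_{t\to\infty}\sup_{|x|\ge ct}\big[u(x,t)+v(x,t)\big]=0\qquad\forall\ c>c^*_{\rm up}.
\end{equation}
\end{itemize}
\end{tm}

Theorem \ref{T2} is \cite[Theorem 1.8]{SS1}. Theorem \ref{T3} contains \cite[Theorem 1.9]{SS1}, whose hypothesis $\chi<2b/(3+\sqrt{1+aN})$ implies $b>2\chi$. The existence theory for $L^p$ data in \cite{SS1} plays no role in these results and is not revisited here.

We now recall the earlier proofs. The difficult statement is \eqref{inside}, which is obtained in two stages.

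\smallskip
\noindent$\bullet$ {\it A positive lower bound for $u$ on $|x|\le ct$.} In \cite{SS1} this is deduced from the spreading theorem of Berestycki, Hamel and Nadin \cite{BHN}. Hamel and Henderson \cite{HH} reached every $c<2\sqrt a$ by combining \cite{BHN} with a Harnack inequality at equal times. That inequality originates with Bouin, Henderson and Ryzhik \cite{BHR}, and its proof in \cite{HH} uses Hill's sharp two-sided bounds \cite{Hill} for heat kernels with drift. The approach of \cite{HH} is followed in \cite{SSX}. For related models, \cite{HR,SX,HSZ} work with Dirichlet eigenfunctions in moving frames instead of \cite{BHN}.

\smallskip
\noindent$\bullet$ {\it From the lower bound to convergence.} In \cite{SS1} one proves uniform regularity estimates, extracts an entire solution from a sequence of translates, and shows that it is constant by comparison with a pair of ODEs. Theorem \ref{T2} and the convergence of $v$ are proved separately. For this stage \cite{HH} relies on the arguments of \cite{SS1,SS2}.

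\smallskip
Thus Theorem \ref{T3}, with the value $2\sqrt a$, can be assembled from the literature, and our contribution to it is the proof. There are two simplifications. First, completing a square gives differential inequalities for $u^p$ which contain no drift. This one computation yields the Harnack inequality from the ordinary Gaussian kernel, lets us compare $u^p$ directly with an explicit moving bump, and also gives \eqref{outside}. Second, the whole second stage is replaced by one local estimate: if $u\ge\delta$ on a cylinder of size $R$, then $u$ and $v$ are within $C/(\delta R)$ of $\frac ab$ at the center of its top (Lemma \ref{conv}). It is proved by evaluating the equation at one point, and it serves for both theorems.

The individual devices have precedents. The use of a Harnack inequality to show that the drift is small where $u$ is small is the idea of \cite{HH}. The Cauchy-Schwarz step in Lemma \ref{harnack} is as in \cite{BHR}, and is the Gaussian case of Wang's inequality \cite{Wang}. The moving bump is classical (see \cite{BHN,HR}). Absorbing a first order term by a change of unknown, and penalizing a function so that its supremum is attained, are standard. The way in which $b>2\chi$ enters goes back to \cite{TW}.

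Our last result is a supplement, not needed for the preceding ones. It shows that the two speeds coincide, which is a question raised in \cite{SS1}.

\begin{tm}\label{T4}
Let $a>0$ and $b>\chi$, and let $0\le u_0\in X$ have nonempty compact support. Then \eqref{outside} holds with $c^*_{\rm up}=2\sqrt a$, and $\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)>0$ for $0\le c<2\sqrt a$.
\end{tm}

The lower bound here is due to \cite{HH}. Explicit upper bounds for the speed were obtained from exponential supersolutions in \cite{SS2,SS3}. For $N=1$, Salako, Shen and Xue \cite{SSX} proved Theorem \ref{T4} under the additional condition $b\ge\big(1+\frac{(\sqrt a-1)_+}{2(\sqrt a+1)}\big)\chi$, and conjectured that a chemoattractant never increases the speed. We have not found the upper bound $2\sqrt a$ for all $N$ and all $b>\chi$ in the literature.

Section 2 lists the textbook facts that we use. Section 3 contains the proof of Theorem \ref{T1}, and Section 4 those of Theorems \ref{T2}--\ref{T4}.

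\section{Preliminaries}

In this section we fix notation and state the two results from linear parabolic theory which are used without proof. Put
$$
G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad K=\int_0^\infty e^{-s}G_s\,ds.
$$
Since $\int|\nabla G_s|$ and $\int|y|G_s$ are constant multiples of $s^{-1/2}$ and $s^{1/2}$, we have
$$
K\ge0,\qquad\int K=1,\qquad\nabla K\in L^1,\qquad k:=\int|y|K(y)\,dy<\infty.
$$
The only bounded solution of the second equation of \eqref{main} is $v=K*u$. Using $\Delta v=v-u$, we write the first equation as
\begin{equation}\label{L}
Lu=gu,\qquad\text{where}\quad L=\p_t-\Delta+\chi\nabla v\cdot\nabla,\quad g=a-\chi v-(b-\chi)u.
\end{equation}

\begin{lem}[Maximum principle, {\cite[Chapter 3]{PW}}]\label{mp}
Let $w$ be bounded and continuous on $\R^N\times[0,T]$ and of class $C^{2,1}$ for $t>0$. Suppose that $w_t-\Delta w+q\cdot\nabla w\ge rw$ with $q$ and $r$ bounded, and that $w(\cdot,0)\ge0$. Then $w\ge0$. If also $w(\cdot,0)\not\equiv0$, then $w>0$ for $t>0$.
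\end{lem}

Call a function {\it H\"older} if it is bounded and uniformly H\"older continuous on $\R^N\times[\tau,T]$ for every $\tau\in(0,T)$. The following interior estimates for the heat equation are needed only in Section 3.

\begin{lem}[see {\cite[Chapters III and IV]{LSU}}]\label{reg}
Let $w$ be a bounded continuous solution of $w_t-\Delta w=\nabla\cdot F+f$ on $\R^N\times(0,T]$ in the sense of distributions, with $F$ and $f$ bounded. Then $w$ is H\"older. If $F$ is H\"older, so is $\nabla w$. If $F=0$ and $f$ is H\"older, so are $w_t$ and $D^2w$.
\end{lem}

\section{Global existence of classical solutions}

This section is included to keep the paper self-contained. The argument is the usual one, as in \cite{SS1}.

\begin{proof}[Proof of Theorem \ref{T1}]
The maps $F(u)=-\chi u\,(\nabla K*u)$ and $f(u)=u(a-bu)$ are Lipschitz on bounded subsets of $X$, and $\|\nabla G_t\|_{L^1}=Ct^{-1/2}$. By the contraction principle, the equation
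$$
u(t)=G_t*u_0+\int_0^t\big[\nabla G_{t-s}*F(u(s))+G_{t-s}*f(u(s))\big]\,ds
$$
has a unique solution in $C([0,T],X)$, where $T>0$ depends only on an upper bound for $\|u_0\|_\infty$. Every solution of \eqref{main} satisfies this equation by Duhamel's formula, which gives uniqueness.

Set $v=K*u$ and apply Lemma \ref{reg} three times. First $u$ is H\"older, and hence so are $v$, $\nabla v$ and $F(u)$. Then $\nabla u$ is H\"older, and hence so is $\nabla\cdot F(u)=-\chi\nabla u\cdot\nabla v-\chi u(v-u)$. Then $u_t$ and $D^2u$ are H\"older. So $(u,v)$ is a classical solution.

By \eqref{L} and Lemma \ref{mp}, $u\ge0$, and so $v\ge0$. Let $U$ solve $U'=U(a-(b-\chi)U)$ with $U(0)=\|u_0\|_\infty$. Then $L(U-u)\ge\big(a-(b-\chi)(U+u)\big)(U-u)$, and Lemma \ref{mp} gives
\begin{equation}\label{U}
0\le u(x,t)\le U(t),\qquad 0\le v(x,t)\le U(t).
\end{equation}
Since $U(t)\le\|u_0\|_\infty e^{at}$, the solution continues for all time. If $b>\chi$, then
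$U\le M:=\max\{\|u_0\|_\infty,\frac a{b-\chi}\}$.
\end{proof}

\section{Asymptotic behavior of solutions}

In this section we prove four lemmas and deduce Theorems \ref{T2}--\ref{T4} from them. We assume throughout that $b>\chi$ and $u_0\not\equiv0$. If $a=0$, then $U(t)\to0$, so Theorems \ref{T2} and \ref{T3} follow from \eqref{U}, with $c^*_{\rm low}=c^*_{\rm up}=1$ for instance. We therefore let $a>0$.

By Section 3 and Lemma \ref{mp}, $0<u\le M$ for $t>0$, and $v$, $\nabla v=\nabla K*u$ and $g$ are bounded. The letter $C$ stands for positive constants depending only on $a,b,\chi,N$ and $u_0$.

We begin by removing the drift.

\begin{lem}\label{power}
For $p\ne1$ put $g_p=g-\frac{\chi^2|\nabla v|^2}{4(1-p)}$. Then, for $t>0$,
\begin{equation}\label{up}
(\p_t-\Delta)u^p\ge pg_pu^p\quad\text{if }0<p<1,\qquad(\p_t-\Delta)u^p\le pg_pu^p\quad\text{if }p>1.
\end{equation}
Consequently there is $A\ge a$ such that, for all $s\ge0$ and $t>0$,
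\begin{equation}\label{heat}
u^{1/2}(\cdot,s+t)\ge e^{-At}\,G_t*u^{1/2}(\cdot,s),\qquad u^2(\cdot,s+t)\le e^{At}\,G_t*u^2(\cdot,s).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{L},
$$
\frac{(\p_t-\Delta)u^p}{pu^p}=g-\chi\nabla v\cdot\frac{\nabla u}u+(1-p)\Big|\frac{\nabla u}u\Big|^2
=g_p+(1-p)\Big|\frac{\nabla u}u-\frac{\chi\nabla v}{2(1-p)}\Big|^2,
$$
which gives \eqref{up}. Since $g_{1/2}$ and $g_2$ are bounded, \eqref{heat} follows from Lemma \ref{mp}.
\end{proof}

Next we show that chemotaxis is negligible where $u$ is small.

\begin{lem}\label{harnack}
For all $x,y\in\R^N$ and $t\ge1$,
\begin{equation}\label{H}
u(y,t)^8\le Ce^{|x-y|^2}u(x,t).
\end{equation}
Moreover, for each $p\neq1$, $g_p(x,t)\to a$ as $u(x,t)\to0$, uniformly for $x\in\R^N$ and $t\ge1$.
\end{lem}

\begin{proof}
Let $h=G_1*u(\cdot,t-1)$. Since $u\le M$, \eqref{heat} gives $u(y,t)^2\le Ch(y)$ and $h(x)^2\le Cu(x,t)$. By the Cauchy-Schwarz inequality,
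$$
h(y)^2\le\int\frac{G_1(y-z)^2}{G_1(x-z)}\,dz\int G_1(x-z)\,u(z,t-1)^2\,dz\le e^{|x-y|^2/2}\,Mh(x),
$$
the first integral being equal to $e^{|x-y|^2/2}$. These three inequalities give \eqref{H}. It follows that
$$
v(x,t)+|\nabla v(x,t)|\le\int\big(K+|\nabla K|\big)(y)\,\min\big\{M,\ Ce^{|y|^2/8}u(x,t)^{1/8}\big\}\,dy.
$$
The right side depends only on the number $u(x,t)$, and tends to $0$ with it by dominated convergence. This proves the last assertion.
\end{proof}

The third lemma propagates a lower bound from a point to a cone.

\begin{lem}\label{cone}
Let $0\le c<2\sqrt a$ and $\delta_0>0$. There is $\delta>0$ such that, for every $x_0$ with $u(x_0,1)\ge\delta_0$,
$$
u(x,t)\ge\delta\qquad\text{whenever }t\ge1\text{ and }|x-x_0|\le c(t-1).
$$
\end{lem}

\begin{proof}
Choose $p\in(0,1)$ and $\ep>0$ with $\lambda:=c^2/4+N\ep^2<pa$. By Lemmas \ref{power} and \ref{harnack} there is $\gamma>0$ such that
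\begin{equation}\label{small}
(\p_t-\Delta)u^p>\lambda u^p\qquad\text{wherever }t\ge1\text{ and }u^p\le\gamma.
\end{equation}
Given $\xi\in\R^N$ with $|\xi|\le c$, put $y=x-x_0-(t-1)\xi$. On the set where $t\ge1$ and $y\in Q:=[-\frac\pi{2\ep},\frac\pi{2\ep}]^N$, define
$$
\phi(x,t)=e^{-\xi\cdot y/2}\prod_{i=1}^N\cos(\ep y_i),\qquad\text{so that}\qquad(\p_t-\Delta)\phi=\Big(\frac{|\xi|^2}4+N\ep^2\Big)\phi\le\lambda\phi.
$$
By \eqref{H}, $u(\cdot,1)$ has a positive lower bound on $x_0+Q$ which does not depend on $x_0$. So there is $\eta>0$, independent of $x_0$ and $\xi$, such that $\eta\phi\le\gamma$ for all $t\ge1$ and $\eta\phi<u^p$ at $t=1$.

Suppose that $u^p-\eta\phi$ has a zero, and take one with the smallest $t$. There $t>1$, and $y$ is interior to $Q$ because $\phi=0<u$ for $y\in\p Q$. Hence $(\p_t-\Delta)(u^p-\eta\phi)\le0$ at this point. But $u^p=\eta\phi\le\gamma$ there, so \eqref{small} shows that the same quantity is positive. Thus $u^p>\eta\phi$ for all $t\ge1$. Taking $y=0$ gives $u(x_0+(t-1)\xi,t)>\eta^{1/p}$ for all $|\xi|\le c$.
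\end{proof}

The last lemma turns a lower bound into convergence. It is the only place where $b>2\chi$ is used.

\begin{lem}\label{conv}
Let $b>2\chi$, $\delta>0$, $x_0\in\R^N$ and $2\le R\le t_0$. If $u(x,t)\ge\delta$ for $|x-x_0|\le R$ and $t_0-R\le t\le t_0$, then
$$
|u(x_0,t_0)-\tfrac ab|+|v(x_0,t_0)-\tfrac ab|\le\frac C{\delta R}.
$$
\end{lem}

\begin{proof}
Let $w=u-\frac ab$. Then $|w|\le M$, $v-\frac ab=K*w$, and \eqref{L} becomes
\begin{equation}\label{w}
Lw=-u\big[(b-\chi)w+\chi K*w\big].
\end{equation}
Put $\eta=4M/R$ and $\rho(x,t)=\sqrt{1+|x-x_0|^2}-1+t_0-t$. On the strip $S=\R^N\times[t_0-R,t_0]$ we have $\rho\ge0$, $|\nabla\rho|\le1$ and $|L\rho|\le C$. Let $m=\sup_S(|w|-\eta\rho)$. Since $\rho$ is $1$-Lipschitz in $x$,
\begin{equation}\label{m}
|w|\le m+\eta\rho\qquad\text{and}\qquad|K*w|\le m+\eta\rho+k\eta\qquad\text{on }S.
\end{equation}

As $\rho(x_0,t_0)=0$, we have $m\ge0$. Where $|x-x_0|\ge R$ or $t=t_0-R$, we have $\rho\ge R/2$ and so $|w|-\eta\rho\le-M$. Hence $m$ is attained at a point $P$ with $|x-x_0|<R$ and $t>t_0-R$. At $P$ we have $u\ge\delta$ and, by \eqref{m}, $|K*w|\le|w|+k\eta$.

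Choose $\sigma=\pm1$ with $\sigma w(P)=|w(P)|$. Then $\sigma w-\eta\rho$ has its maximum over $S$ at $P$, so $L(\sigma w-\eta\rho)\ge0$ there. By \eqref{w},
$$
-C\eta\le\sigma Lw\le-u\big[(b-2\chi)|w|-\chi k\eta\big]\qquad\text{at }P.
$$
Since $\delta\le u(P)\le M$, this gives $m\le|w(P)|\le C\eta/\delta$. Now evaluate \eqref{m} at $(x_0,t_0)$.
\end{proof}

\subsection{Solutions with strictly positive initial data}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{heat}, $u(\cdot,1)\ge e^{-2A}\inf u_0>0$. Lemma \ref{cone} with $c=0$ gives $u\ge\delta>0$ on $\R^N\times[1,\infty)$. Lemma \ref{conv} with $R=t-1$ then gives $|u-\frac ab|+|v-\frac ab|\le C/(\delta(t-1))$ for all $x$ and all $t\ge3$.
\end{proof}

\subsection{Solutions with nonnegative initial data}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Let $0\le c<c'<2\sqrt a$. Since $u(0,1)>0$, Lemma \ref{cone} gives $u\ge\delta>0$ on the cone $|x|\le c'(t-1)$. Choose $\theta\in(0,1)$ with $c+\theta<c'(1-\theta)$. If $t_0$ is large and $|x_0|\le ct_0$, the cylinder of Lemma \ref{conv} with $R=\theta t_0$ lies in this cone. Hence, for large $t$, the supremum in \eqref{inside} is at most $C/(\delta\theta t)$.

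(2) Let $\kappa>0$. There is $C_\kappa$ such that $u_0(x)^2\le C_\kappa e^{-\kappa\xi\cdot x}$ for all $x$ and all unit vectors $\xi$. Convolution with $G_t$ multiplies this exponential by $e^{\kappa^2t}$. So \eqref{heat}, with $\xi$ in the direction of $x$, gives
\begin{equation}\label{tail}
u(x,t)^2\le C_\kappa\,e^{(A+\kappa^2)t-\kappa|x|}.
\end{equation}
Take $\kappa=\sqrt A$ and $c^*_{\rm up}=2\sqrt A\ge2\sqrt a$. Then $\sup_{|x|\ge c't}u\to0$ for every $c'>c^*_{\rm up}$. For $c>c'>c^*_{\rm up}$ we also have
\begin{equation}\label{vtail}
\sup_{|x|\ge ct}v(x,t)\le\sup_{|x|\ge c't}u(x,t)+M\int_{|y|\ge(c-c')t}K(y)\,dy\longrightarrow0.
\end{equation}
This proves \eqref{outside}.
\end{proof}

\subsection{The exact spreading speed}

\begin{proof}[Proof of Theorem \ref{T4}]
The lower bound follows from Lemma \ref{cone}, applied with a speed in $(c,2\sqrt a)$. For the upper bound put
$$
\kappa=\sqrt a,\qquad I(t)=\int e^{\kappa x_1}u(x,t)\,dx,\qquad\psi(x)=e^{\kappa x_1/2}u(x,t).
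$$
By \eqref{tail}, whose proof needs only $b>\chi$, $u$ decays faster than every exponential in $x$, locally uniformly in $t$. Also $\nabla v$ is bounded. We may therefore test the first equation of \eqref{main} with $e^{\kappa x_1}$ times a cutoff, move the derivatives onto the test function, and remove the cutoff. This gives
$$
I'=2aI+\chi\kappa\int e^{\kappa x_1}u\,\p_1v\,dx-b\|\psi\|_{L^2}^2.
$$
The function $\p_1K(y)$ has the sign of $-y_1$, and integrating $K$ over $y_2,\dots,y_N$ gives the one-dimensional kernel $\frac12e^{-|y_1|}$. Discarding the region $y_1>0$ and using the Cauchy-Schwarz inequality, we get
\begin{align*}
\int e^{\kappa x_1}u\,\p_1v\,dx&=\int\p_1K(y)\,e^{\kappa y_1/2}\int\psi(x)\psi(x-y)\,dx\,dy\\
&\le\|\psi\|_{L^2}^2\int_{-\infty}^0\tfrac12e^{s+\kappa s/2}\,ds=\frac{\|\psi\|_{L^2}^2}{2+\kappa}.
\end{align*}
Since $\chi\kappa/(2+\kappa)<b$, it follows that $I'\le2aI$. The system is invariant under rotations, so $\int e^{\kappa\xi\cdot y}u(y,t)\,dy\le Ce^{2at}$ for all unit vectors $\xi$. Take $\xi$ in the direction of $x$. By \eqref{H}, for $t\ge1$,
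$$
u(x,t)^8\le C\int_{|y-x|\le1}u(y,t)\,dy\le Ce^{-\sqrt a\,(|x|-2\sqrt a\,t)}.
$$
Together with the inequality in \eqref{vtail}, this proves \eqref{outside} with $c^*_{\rm up}=2\sqrt a$.
\end{proof}

\end{document}
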